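\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newcommand\esp{\mathbb E}
\newcommand\Y{\mathbf Y}
\newcommand\cS{\mathcal S}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}

\title{Trees, loops and global fluctuations\\ of permutation invariant random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the fluctuations of traces of polynomials in uniform permutation matrices and arbitrary deterministic matrices of bounded norm. They are asymptotically Gaussian whenever their variance diverges, with the optimal rate. Each trace differs by $O(1)$ from its value in the free product over the diagonal. For bounded traffic distributions, this difference has an explicit infinitely divisible law. For the sum of two arbitrary Hermitian matrices, one of them randomly permuted, we compute the 2$^{nd}$ order Stieltjes transform from the diagonal-valued Cauchy transforms of the summands. We also find the exact condition under which randomly permuted copies of a family are real 2$^{nd}$ order free.
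\end{abstract}

Primary 60B20, 46L54; secondary 60F05. Keywords: Free Probability, Freeness with Amalgamation, Traffics, Random Permutations, Central Limit Theorem

\tableofcontents

\section*{Introduction}

\begin{definition}
A family of $N\times N$ random matrices is \emph{permutation invariant} if its law is unchanged when all its members are conjugated by the same permutation matrix.
\end{definition}

Independent unitarily invariant matrices are asymptotically free \cite{Voi}, and their fluctuations obey the rule of 2$^{nd}$ order freeness \cite{MS06,MSS}. The orthogonal case is similar \cite{Red,MP}. Permutation invariance is a much weaker symmetry, shared by real Wigner matrices, random graphs and diagonal matrices with exchangeable entries. Its 1$^{st}$ order theory is known: independent families are asymptotically traffic independent \cite{Mal20} and free over the diagonal \cite{ACDGM}. Imbert \cite{Imb} gives rates for the diagonal of the resolvent of a sum.

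At 2$^{nd}$ order, the known results concern particular models. Male, Mingo, P\'ech\'e and Speicher \cite{MMPS} treat Wigner and deterministic matrices, and present their work as a step toward a general traffic theory of fluctuations. Male \cite{Mal21} expresses their covariance through freeness over the diagonal, for null pseudo-variance and asymptotically constant diagonals. He asks for a framework that also contains diagonal matrices, and for an analogue of the 2$^{nd}$ order Stieltjes transform of a sum. For a Wigner and a diagonal matrix, see \cite{BCDF}.

Other permutation invariant models behave very differently. Hoeffding's statistics \cite{Hoe,Bol} and their doubly indexed versions \cite{BC} can fluctuate at scale $\sqrt N$, as do sparse and heavy-tailed matrices \cite{ST,BGM}. Words in permutations and random regular graphs have Poisson fluctuations \cite{Nic,DJPP}. Conjugation by signed permutations and Fourier matrices produces further covariance rules \cite{VB}.

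In this article we treat the general case. Let $P_1,\dots,P_k$ be independent uniform permutation matrices and let $\Y$ be a family of deterministic matrices of bounded norm. We study
\[
\Tr f(H),\qquad H=p(P_1,P_1^*,\dots,P_k,P_k^*,\Y).
\]
Independent permutation invariant families $\mathbf A_\ell$ have the same joint law as the families $P_\ell\mathbf A_\ell P_\ell^*$. So this model describes all such families of bounded norm, conditionally on their orbits under the symmetric group.

We write $\Tr p=T(p)+L(p)$, where the \emph{tree part} $T(p)$ is the trace computed in the free product over the diagonal and $L(p)$ is the \emph{loop part}. The results are the following.
\begin{enumerate}
\item The trace is asymptotically Gaussian as soon as its variance diverges, however slowly. Smooth and absolutely continuous test functions are covered at larger scales (Theorem \ref{ThCLT}).
\item The loop part is always $O(1)$. For bounded traffic distributions, it is asymptotically a sum over a Poisson process of cycles. It decouples from the tree part when the latter has variance $o(N)$ (Theorem \ref{ThLoop}).
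\item For $A+PBP^*$, a closed formula gives the covariance at scale $\sqrt N$ (Theorem \ref{ThSt}).
\item Real 2$^{nd}$ order freeness is the case where diagonals are constant up to $o(N^{-1/4})$ and off-diagonal entries are small (Theorem \ref{ThFree}).
\end{enumerate}
No convergence of $\Y$ is assumed. The statements at scale one concern polynomials, as in \cite{MMPS,Mal21}. When $T(p)$ itself fluctuates at scale one, its law is not universal (Remark \ref{RkSharp}) and we do not compute it. This is the regime of a Wigner matrix plus a matrix with non-constant diagonal.

Item 1 rests on a version for the symmetric group of the second order Poincar\'e inequalities of \cite{Cha,NPR}. The graph expansions descend from \cite{Nic,LP,Mal20,MMPS}. For item 3 we show that arbitrary matrices have the same normalized covariance as a sparse random graph, where a martingale computation in the spirit of \cite{BGM} is possible.

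\section{Preliminaries}

Let $\sigma=(\sigma_1,\dots,\sigma_k)$ be uniform in $\mathfrak S_N^k$ and $P_\ell e_i=e_{\sigma_\ell(i)}$. We write $\tr=\frac1N\Tr$, $\Delta$ for the projection on diagonal matrices, $\mathbf 1$ for the all-ones vector and $\kappa_r$ for classical joint cumulants. A \emph{polynomial} is a noncommutative polynomial in the $P_\ell$, $P_\ell^*$ and $\Y$.

A \emph{test graph} $G$ is a finite directed multigraph whose edges are labeled by matrices $Y_e$. Its trace is
\[
\Tr G=\sum_{\phi:V(G)\to[N]}\ \prod_{e=(v,w)}Y_e\big(\phi(w),\phi(v)\big).
\]
Contracting the two-edge connected components of $G$ gives a forest, whose edges are the bridges of $G$. Let $\mathfrak f(G)$ be its number of leaves, an isolated vertex counting twice. Mingo and Speicher \cite{MS12} prove
\begin{equation}\label{MS}
|\Tr G|\le N^{\mathfrak f(G)/2}\prod_e\|Y_e\|.
\end{equation}
In particular $|\tr G|\le\prod_e\|Y_e\|$ if $G$ is connected and bridgeless.

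\begin{definition}
Let $u_{\ell,i}$, $\ell\in[k]$, $i\in[N]$, be the generators of a free group, and let $\varphi$ be the canonical trace of its group algebra. Put $U_\ell=\diag_i(u_{\ell,i})$ and $\tilde P_\ell=U_\ell P_\ell$. The \emph{tree part} and the \emph{loop part} of a polynomial $p$ are the random variables
\[
T(p)=(\Tr\otimes\varphi)\,p(\tilde P,\tilde P^*,\Y),\qquad L(p)=\Tr p(P,P^*,\Y)-T(p).
\]
\end{definition}

The algebras $\mathrm M_N(\mathbb C)$ and $U_\ell\mathrm M_N(\mathbb C)U_\ell^*$, $\ell\in[k]$, are free over the diagonal matrices for $\Delta\otimes\varphi$. Indeed, the entries of an alternating product of two or more matrices with zero diagonal are combinations of nonempty reduced words. So for a polynomial in the families $P_\ell\Y P_\ell^*$, the variable $T(p)$ is the trace predicted by freeness over the diagonal.

The law of $L$ is described by the following objects. A \emph{block} is a copy of $[N]$. Each point $i$ of a block carries $2k$ half-edges $(i,\xi)$, one for each \emph{type} $\xi=(\ell,\pm)$. We write $\bar\xi=(\ell,\mp)$.

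\begin{definition}
A \emph{necklace} of length $m\geq1$ is built in two steps.
\begin{enumerate}
\item Take blocks $B_t$, types $\xi_t$ and indices $i_t,j_t\in[N]$, for $t\in\mathbb Z/m\mathbb Z$, such that $(i_t,\bar\xi_{t-1})\neq(j_t,\xi_t)$. Match the half-edge $(j_t,\xi_t)$ of $B_t$ with the half-edge $(i_{t+1},\bar\xi_t)$ of $B_{t+1}$.
\item Match each free half-edge $(i,\xi)$ with the half-edge $(I,\bar\xi)$ of a new block, where $I$ is uniform in $[N]$. Repeat indefinitely, with independent choices.
\end{enumerate}
The measure $\nu_N$ on necklaces gives mass $1/(2mN^m)$ to each choice in the first step, and then performs the second step at random.
\end{definition}

Polynomials act on the $\ell^2$ space of the points of a necklace: each $Y$ acts blockwise, and $P_\ell$ sends $x$ to $x'$ when $(x,(\ell,+))$ is matched with $(x',(\ell,-))$. The graph of blocks has exactly one cycle. Expand the formal trace of $p$ as a sum over closed walks, and let $W(p)$ be the finite sum over the walks with nonzero winding number around this cycle. It vanishes if $m>\deg p$.

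Finally, for a Hermitian matrix $A$ and a diagonal matrix $\omega$ with $\im\omega>0$ or $\im\omega<0$, we use the diagonal-valued Cauchy transform of $A$ in the form
\[
\Sigma_A(\omega)=\omega-\big(\Delta[(\omega-A)^{-1}]\big)^{-1}.
\]

\section{Statements of the results}

We use two hypotheses on $\Y$.
\begin{enumerate}
\item[(H1)] Each matrix of $\Y$ has operator norm bounded in $N$.
\item[(H2)] The traffic distribution is bounded: $\tr G=O(1)$ for every connected test graph labeled by matrices of $\Y$ and their adjoints.
\end{enumerate}
Both survive if we add to $\Y$ the identity, adjoints, products, and linear combinations with bounded coefficients. We assume this has been done. Constants depend only on $k$, the polynomials, the test functions, the exponents, and the bounds in the hypotheses. We write $d_W$ for the 1-Wasserstein distance.

\begin{theorem}\label{ThCLT}
Assume (H1). Let $H$ be a self-adjoint polynomial, $f:\mathbb R\to\mathbb R$, $F=\Tr f(H)$ and $s^2=\Var F$. Then
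\[
d_W\big(F-\esp F,\ \mathcal N(0,s^2)\big)=
\begin{cases}
O(1)&\text{if $f$ is a polynomial,}\\
O(N^\varepsilon)\text{ for all }\varepsilon>0&\text{if $f$ is $C^\infty$,}\\
o(\sqrt N)&\text{if $f$ is absolutely continuous.}
\end{cases}
\]
In all three cases $s^2=O(N)$.
\end{theorem}

For polynomials, the standardized trace is thus within $C/s$ of $\mathcal N(0,1)$. Integer-valued traces show that this rate is optimal.

\begin{theorem}\label{ThLoop}
Assume (H1), and let $p,p_a,q_b$ be polynomials.
\begin{enumerate}
\item[(i)] \emph{Boundedness.} $\esp|L(p)|^r=O(1)$ for every $r\ge1$.
\item[(ii)] \emph{Poisson formula.} Under (H2), for every $r\ge1$,
\begin{equation}\label{Poisson}
\kappa_r\big(L(p_1),\dots,L(p_r)\big)=\int W(p_1)\cdots W(p_r)\,d\nu_N+O(N^{-1}).
\end{equation}
Along any subsequence, $(L(p_a))_a$ converges in law if and only if the sum of $(W(p_a))_a$ over a Poisson process of intensity $\nu_N$ does. The limits coincide, and are infinitely divisible with bounded jumps.
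\item[(iii)] \emph{Decoupling.} Under (H2), if $\Var T(q_b)=o(N)$ for all $b$, then every joint cumulant of at least one $L(p_a)$ and at least one $T(q_b)$ tends to zero.
\end{enumerate}
\end{theorem}

Items (ii) and (iii) play the roles of the Mingo--Speicher formula and of the orthogonality conditions in \cite{Mal21}. The Gaussian component of a limit in (ii) comes from the many necklaces of small weight. For example, $L(YP_1)=\Tr YP_1$ is approximated by the compound Poisson law with intensity $\frac1N\sum_{i,j}\delta_{Y_{ij}}$.

\begin{remark}\label{RkSharp}
Let $D$ be diagonal and $P=P_1$. Then $T(e_1e_1^*PDP^*)=(PDP^*)_{11}$, which can converge to any compactly supported law. So there is no universal law for a tree part of bounded variance. With $Y=e_1\mathbf 1^*/\sqrt N$ we also have $L(Y^*PDP^*YP)=(PDP^*)_{11}$. So (H2) cannot be dropped from (ii) or (iii).
\end{remark}

We now consider sums. Let $A,B$ be Hermitian, $z,w\in\mathbb C\setminus\mathbb R$ and $t\in[0,1]$. Put $\mathbb H_z=\{a:\im a\,\im z\le0\}$. For a law $\mu$ on $\mathbb H_z\times\mathbb H_w$, let $\mu^\otimes$ be the product of its marginals. Let $\mathcal F_{A,t}(\mu)$ be the law of
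\[
\Big(\Sigma_A\big(z-\diag_j(b_j)\big)_{II},\ \Sigma_A\big(w-\diag_j(b'_j)\big)_{II}\Big),
\]
where $I$ is uniform in $[N]$ and the pairs $(b_j,b_j')$ have law $t\mu+(1-t)\mu^\otimes$, all independently.

\begin{theorem}\label{ThSt}
Let $A,B$ be Hermitian matrices satisfying (H1), and $H=A+P_1BP_1^*$. The system
\begin{equation}\label{Fix}
\alpha_t=\mathcal F_{A,t}(\beta_t),\qquad\beta_t=\mathcal F_{B,t}(\alpha_t)
\end{equation}
has a unique solution. With the principal logarithm, set
\begin{multline*}
\Psi_N(z,w)=\int_0^1\!\!\iint\log(z-a-b)\,\log(w-a'-b')\\
d(\alpha_t-\alpha_t^\otimes)(a,a')\ d(\beta_t-\beta_t^\otimes)(b,b')\ dt.
\end{multline*}
Then
\[
\frac1N\Cov\Big(\Tr(z-H)^{-1},\Tr(w-H)^{-1}\Big)=\partial_z\partial_w\Psi_N(z,w)+o(1).
\]
\end{theorem}

Covariances are bilinear. The span of the functions $x\mapsto(z-x)^{-1}$ is dense among absolutely continuous functions on an interval. So, by \eqref{VarBV} below, $\Psi_N$ determines the Gaussian approximation of $N^{-1/2}(F-\esp F)$ for all such $f$.

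Lastly, we identify when permutations act like Haar orthogonal matrices. Let $\Y^{(1)},\dots,\Y^{(k)}$ be deterministic families, each closed under the operations above. A \emph{cyclically alternating centered product} of length $n\geq2$ is $a=a_1\cdots a_n$, where $a_t=P_{\ell_t}y_tP_{\ell_t}^*$, $y_t\in\Y^{(\ell_t)}$, $\tr y_t=0$ and $\ell_1\ne\dots\ne\ell_n\ne\ell_1$. Write $\Phi=\esp\tr$. Following \cite{Red,MP}, the families $P_\ell\Y^{(\ell)}P_\ell^*$ are called \emph{asymptotically real 2$^{nd}$ order free} if the cumulants of order at least 3 of traces of such products tend to zero, and if for products $a,b$ of lengths $n,m$,
\begin{equation}\label{Spoke}
\Cov(\Tr a,\Tr b)=\delta_{nm}\sum_{j=1}^n\Big(\prod_{t=1}^n\Phi(a_tb_{j-t})+\prod_{t=1}^n\Phi(a_tb_{j+t}^{\mathsf T})\Big)+o(1),
\end{equation}
with indices modulo $n$.

\begin{theorem}\label{ThFree}
Assume that each $\Y^{(\ell)}$ satisfies (H1) and (H2). If every $y$ in every $\Y^{(\ell)}$ satisfies
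\begin{equation}\label{Flat}
\sum_i|y_{ii}-\tr y|^2=o(\sqrt N),\qquad\sum_{i\ne j}|y_{ij}|^4=o(N),
\end{equation}
then the families $P_\ell\Y^{(\ell)}P_\ell^*$ are asymptotically real 2$^{nd}$ order free. When $k\ge2$ and the $\Y^{(\ell)}$ are all equal, \eqref{Flat} is also necessary.
\end{theorem}

\begin{example}
Circulant matrices of bounded norm satisfy (H2): by translation invariance $\tr G$ factorizes along the bridges of $G$, and \eqref{MS} applies to the factors. Their diagonals are constant. For the Paley matrix $N^{-1/2}(\chi(i-j))_{i,j}$, with $N$ prime and $\chi$ the Legendre symbol, \eqref{Flat} holds. For the adjacency matrix of a cycle, the second condition fails and Poisson jumps appear.
\end{example}

\section{Gaussian fluctuations: proof of Theorem \ref{ThCLT}}

\subsection{A second order Poincar\'e inequality}

Below, $\tau,\tau'$ range over the elements of $\mathfrak S_N^k$ that are a transposition in one coordinate and trivial in the others. The left and right differences
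\[
D_\tau F(\sigma)=F(\tau\sigma)-F(\sigma),\qquad D'_{\tau'}F(\sigma)=F(\sigma\tau')-F(\sigma)
\]
commute. The set of these $\tau$ is invariant by conjugation, so both define the same operator $\cL=-\frac1N\sum_\tau D_\tau=-\frac1N\sum_{\tau'}D'_{\tau'}$. For real functions put
\[
\Gamma(F,V)=\frac1{2N}\sum_\tau D_\tau F\,D_\tau V,\qquad\cE(F,V)=\esp\,\Gamma(F,V)=\esp[F\cL V],
\]
and $\cE(F)=\cE(F,F)$.

We recall two facts from \cite{DS}. The spectral gap of $\cL$ is 1, so $\Var F\le\cE(F)$. The sum of the transpositions acts on an irreducible representation $\lambda$ by the sum $c(\lambda)$ of its contents. For $\lambda=(N-m,\mu)$ this gives the eigenvalue $m-\big(\binom m2+c(\mu)\big)/N$ of $\cL$, where $|c(\mu)|\le\binom m2$. Only values $m\le d$ occur in $(\mathbb C^N)^{\otimes d}$. Hence, on polynomials of degree at most $d$ in the entries of the $P_\ell$,
\begin{equation}\label{Spec}
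\operatorname{spec}(\cL)\setminus\{0\}\subset[1,d]\cap\{m-j/N:\ 1\leq m\le d,\ 0\le j\le d^2\}.
\end{equation}

Let $[F]$ be the largest of the three quantities
\[
\sup_{\sigma,\tau}|D_\tau F|,\qquad\sup_{\sigma,\tau'}\frac1N\sum_\tau|D_\tau D'_{\tau'}F|,\qquad\sup_{\sigma,\tau}\frac1N\sum_{\tau'}|D_\tau D'_{\tau'}F|.
\]
This seminorm is invariant by left translations, and $e^{-t\cL}$ is an average of those. So $[e^{-t\cL}F]\le[F]$.

\begin{lemma}\label{LemStein}
Let $F$ be real and centered, with variance $s^2>0$. Then
\[
d_W\big(F,\mathcal N(0,s^2)\big)\le C\Big(\frac sN+[F]\,\frac{\sqrt{\cE(F)}}s\log N\Big).
\]
If $F$ has degree at most $d$ in the entries of the $P_\ell$, the left side is at most $C_d[F]$.
\end{lemma}

\begin{proof}
We first show that for all $V$,
\begin{equation}\label{VarGamma}
\Var\Gamma(F,V)\le[F]^2\cE(V)+[V]^2\cE(F).
\end{equation}
Apply the Poincar\'e inequality with right differences, and use
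\[
D'_{\tau'}(D_\tau F\,D_\tau V)(\sigma)=D'_{\tau'}D_\tau F(\sigma)\,D_\tau V(\sigma)+D_\tau F(\sigma\tau')\,D'_{\tau'}D_\tau V(\sigma).
\]
By Cauchy--Schwarz,
\[
\frac1N\sum_{\tau'}\Big(\frac1N\sum_\tau|D'_{\tau'}D_\tau F|\,|D_\tau V|\Big)^2\le\frac{[F]}{N^2}\sum_{\tau,\tau'}|D'_{\tau'}D_\tau F|\,|D_\tau V|^2\le2[F]^2\,\Gamma(V,V).
\]
The second term is bounded in the same way, after the change of variable $\sigma\mapsto\sigma\tau'$ in the expectation. This proves \eqref{VarGamma}.

Let $Z=F/s$. By Stein's method \cite[Lemma 2.4]{CGS}, $d_W(Z,\mathcal N(0,1))$ is at most the supremum of $|\esp[Zg(Z)-g'(Z)]|$ over $g$ with $|g|,|g'|,|g''|\le2$. Let $V$ satisfy $\cE(V)\le s^2$. Taylor's formula gives
\[
\esp[g(Z)\cL V]=\cE(g(Z),V)=\frac1s\,\esp\big[g'(Z)\Gamma(F,V)\big]+O\Big(\frac{[F]\sqrt{\cE(F)\cE(V)}}{s^2}\Big).
\]
Moreover $\esp\,\Gamma(F,V)=s^2-\esp[F(F-\cL V)]$. With \eqref{VarGamma} and $s^2\le\cE(F)$, we obtain
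\[
d_W\big(F,\mathcal N(0,s^2)\big)\le C\Big(\|F-\cL V\|_2+([F]+[V])\frac{\sqrt{\cE(F)}}s\Big).
\]

For the first claim take $V=\int_0^{\log N}e^{-t\cL}F\,dt$. Then $[V]\le[F]\log N$, and the spectral gap gives $\cE(V)\le s^2$ and $\|F-\cL V\|_2\le s/N$.

For the second take $V=\cL^{-1}F$. By \eqref{Spec}, $\cE(F)\le ds^2$. Also $V=Q(e^{-\cL})F$, where the polynomial $Q$ interpolates $x\mapsto-1/\log x$ at no more than $d(d^2+1)$ points of $[e^{-d},e^{-1}]$. By Newton's formula, its coefficients are bounded in terms of $d$ only. Hence $[V]\le C_d[F]$.
\end{proof}

\subsection{Differences of linear statistics}

The spectrum of $H$ lies in a fixed compact interval $J$, and $D_\tau H$ has bounded rank. Interlacing and the Poincar\'e inequality give
\begin{equation}\label{VarBV}
|D_\tau\Tr f(H)|\le C\|f'\|_{L^1(J)},\qquad\Var\Tr f(H)\le CN\|f'\|_{L^1(J)}^2.
\end{equation}

\begin{lemma}\label{LemHess}
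If $f$ is $C^\infty$, then $[\Tr f(H)]=O(1)$.
\end{lemma}

\begin{proof}
We may assume that $f$ has compact support. For $\tau=(i\,j)$ in coordinate $\ell$, put $u_\tau=e_i-e_j$. Then $P_\ell(\tau\sigma)=(1-u_\tau u_\tau^*)P_\ell(\sigma)$, and $\sum_\tau u_\tau u_\tau^*\le kN$.

Say that a matrix-valued function $M$ has \emph{cost} at most $c$ if, for each $\sigma$,
\[
D_\tau M(\sigma)=\int\gamma_\tau(\theta)\,X_\theta\,u_\tau u_\tau^*\,X'_\theta\ m(d\theta)\qquad\text{for all }\tau.
\]
Here $|\gamma_\tau|\le1$, the measure $m$ has mass at most $c$, the matrices $X_\theta,X'_\theta$ are contractions, and $m,X_\theta,X_\theta'$ do not depend on $\tau$. Cauchy--Schwarz then gives
\begin{equation}\label{Cost}
\frac1N\sum_\tau|\langle x,D_\tau M\,y\rangle|\le kc\,|x|\,|y|.
\end{equation}

Deterministic matrices have cost 0, and $P_\ell,P_\ell^*$ have cost at most 1. We have $D(MM')=DM\,M'+M\,DM'+DM\,DM'$. In the last term, the middle factor $u_\tau^*(\cdots)u_\tau$ is a scalar of modulus at most 2. So $MM'$ has cost at most $c\sup\|M'\|+c'\sup\|M\|+2cc'$. If $M$ is Hermitian and $E=D_\tau M$, Duhamel's formula gives for $t\ge0$
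\begin{multline*}
D_\tau e^{itM}=i\int_0^te^{iaM}Ee^{i(t-a)M}da\\
-\iint_{a,b\ge0,\ a+b\le t}e^{iaM}Ee^{ib(M+E)}Ee^{i(t-a-b)M}da\,db.
\end{multline*}
The factor $e^{ib(M+E)}$ is again absorbed in a scalar. So $e^{itM}$ has cost at most $|t|c+t^2c^2$, and by Fourier inversion $f'(M)$ has bounded cost when $M$ does.

Now fix $\tau'$ and let $H'(\sigma)=H(\sigma\tau')$. This is a polynomial in which $1-u_{\tau'}u_{\tau'}^*$ is one more deterministic matrix. Telescoping gives $H'-H=\sum_aM_au_{\tau'}u_{\tau'}^*M_a'$, with a bounded number of monomials $M_a,M'_a$ of bounded norm and cost. Therefore
\[
D'_{\tau'}\Tr f(H)=\sum_a\int_0^1\big\langle u_{\tau'},\ M_a'\,f'\big((1-t)H+tH'\big)\,M_a\,u_{\tau'}\big\rangle\,dt.
\]
By \eqref{Cost}, the second quantity in the seminorm is bounded. The third is bounded by the symmetry $\sigma\mapsto\sigma^{-1}$, and the first by \eqref{VarBV}.
\end{proof}

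\begin{proof}[Proof of Theorem \ref{ThCLT}]
The polynomial case follows from the two lemmas. The absolutely continuous case follows from it by \eqref{VarBV} and the density of polynomials in $L^1(J)$.

Let $f$ be $C^\infty$. The distance is at most $2s$, so we may assume $s\ge1$. By Jackson's theorem, $f$ is within $O(N^{-3})$ on $J$ of a polynomial of degree at most $N^\varepsilon$. The two traces differ by $O(N^{-2})$ uniformly, so \eqref{Spec} gives $\cE(F)\le CN^\varepsilon s^2$. The first bound of Lemma \ref{LemStein} concludes the proof.
\end{proof}

\section{Preliminaries on diagrams}

A \emph{diagram} is a test graph $G$ together with a set of \emph{arcs}. Each arc has a label $\ell\in[k]$, and a source and a target in $V(G)$. These endpoints are all distinct. We call them \emph{ports}, of types $(\ell,+)$ and $(\ell,-)$ respectively. The \emph{value} of the diagram is defined as $\Tr G$, with an extra factor $P_\ell(\phi(\mathrm{target}),\phi(\mathrm{source}))$ for each arc. Its \emph{skeleton} is the multigraph whose vertices are the connected components of $G$ and whose edges are the arcs. This is a variant of the graph of deterministic components of \cite{MMPS}.

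After inserting identities, the trace of a monomial that contains a permutation reads $\Tr(Y_1S_1\cdots Y_mS_m)$ with $S_t\in\{P_\ell,P_\ell^*\}$. It is the value of a cyclic diagram, and it defines a closed walk in the skeleton.

A \emph{pattern} $\pi$ is a partition of the arcs in classes of constant label. Merging the arcs of each class, with their sources and their targets, gives a diagram with test graph $G_\pi$ and skeleton $\cS_\pi$. Every nonzero term in the value of a diagram has a pattern, which records the arcs that use the same entry of the same $P_\ell$. Let $K_\pi$ be the sum of the terms with pattern $\pi$.

For a monomial, call $\pi$ \emph{contractible} if the closed walk in $\cS_\pi$ is null-homotopic. This means that the associated word in the $u_{\ell,i}$ is trivial. So $T$ is the sum of $K_\pi$ over contractible patterns, and $L$ is the sum over the other patterns.

Let $\Tr^0=N\tr^0$ denote the trace restricted to maps $\phi$ that are injective on the ports of each type. Suppose that $\pi$ has $e_\ell$ classes of label $\ell$, and write $(N)_e=N(N-1)\cdots(N-e+1)$. For large $N$, M\"obius inversion gives
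\begin{equation}\label{EK}
\esp K_\pi=\frac{\Tr^0G_\pi}{\prod_\ell(N)_{e_\ell}},\qquad\Tr^0G_\pi=\sum_\rho\mu(\rho)\Tr G_\pi^\rho.
\end{equation}
Here $\rho$ ranges over the partitions of the ports in classes of constant type, $G^\rho_\pi$ is the quotient graph, and $\mu(\rho)=\prod_{B\in\rho}(-1)^{|B|-1}(|B|-1)!$.

Consider $r$ diagrams with connected skeletons. Let $X_a$ be the sum of $K_{\pi_a}$ over some set of allowed patterns of the $a$-th diagram. A \emph{gluing} is a pair $(\pi,\rho)$ for the disjoint union of the diagrams, such that each restriction $\pi_a$ is allowed. Its skeleton $\cS$ has the components $C$ of $G_\pi^\rho$ as vertices and the classes of $\pi$ as edges. Let $c$ be the number of connected components of $\cS$ and $b$ its number of independent cycles.

The skeleton $\cS_\pi$, each $\cS_{\pi_a}$, and the skeleton of the gluing restricted to some of the diagrams all map to $\cS$ injectively on edges. We will use the following consequence of Euler's formula.
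\begin{enumerate}
\item[(E)] If a connected graph maps to another one injectively on edges, then it has at most as many independent cycles. In case of equality the map is an embedding.
\end{enumerate}

\begin{lemma}
Put $\theta(\mathbf e)=\prod_\ell N^{e_\ell}/(N)_{e_\ell}$. Then
\begin{align}
\esp[X_1\cdots X_r]&=\sum_{(\pi,\rho)}\theta(\mathbf e)\,\mu(\rho)\,N^{c-b}\prod_C\tr C,\label{Mom}\\
\kappa_r(X_1,\dots,X_r)&=\sum_{(\pi,\rho)}\vartheta_{\pi,\rho}(N)\,\mu(\rho)\,N^{1-b}\prod_C\tr C,\label{Cum}
\end{align}
where $\vartheta_{\pi,\rho}$ is a rational function of $N$ that does not depend on the matrices. It is $O(1)$, and it is $1+O(N^{-1})$ if $c=1$.
\end{lemma}

\begin{proof}
Formula \eqref{Mom} follows from \eqref{EK}. All its factors except $\theta$ are multiplicative over the components of $\cS$. Let $\mathbf e_1,\dots,\mathbf e_c$ count the arcs of these components. The cumulant is then obtained by replacing $\theta(\mathbf e)$ by the formal joint cumulant of the moments $B\mapsto\theta(\sum_{j\in B}\mathbf e_j)$, $B\subset[c]$.

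This formal cumulant is $O(N^{1-c})$, an estimate of the type proved by F\'eray \cite{Fer}. Indeed, $\log\theta(\mathbf e)=\sum_{m\ge1}N^{-m}Q_m(\mathbf e)$ with $Q_m$ a polynomial of degree $m+1$. Taking finite differences gives $\theta(\sum_{j\in B}\mathbf e_j)=\prod_{\emptyset\ne A\subset B}(1+x_A)$ with $x_A=O(N^{1-|A|})$. The cumulant is the sum of $\prod x_A$ over the families of sets $A$ that connect $[c]$. Such a family satisfies $\sum(|A|-1)\ge c-1$.
\end{proof}

\begin{lemma}\label{LemCycle}
Assume (H1), and let $\pi$ be a pattern of a monomial. If $\cS_\pi$ is a tree, then $G_\pi$ is bridgeless. Otherwise all moments of $|K_\pi|$ are $O(1)$.
\end{lemma}

\begin{proof}
Let first $\pi$ be a pattern of a union of monomials. Let $\hat G$ be $G_\pi$ together with its arcs. Each edge of $G_\pi$ lies on a closed walk of $\hat G$ that uses it once, hence on a simple cycle. Let $\Lambda$ be a two-edge connected component of $G_\pi$ incident to exactly one bridge of $G_\pi$. The cycle through this bridge must leave $\Lambda$ by an arc. This arc is not a bridge of $\cS_\pi$, since bridges of $\cS_\pi$ are bridges of $\hat G$. This proves the first claim.

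Suppose now that no component of $\cS_\pi$ is a tree. Let its \emph{core} be what remains after repeatedly deleting vertices of degree one. By the previous paragraph, $\mathfrak f(C)=2$ for $C$ outside the core, and $\mathfrak f(C)$ is at most the degree of $C$ in the core otherwise. Outside the core there are as many vertices as edges. Hence $\mathfrak f(G_\pi)/2\le\sum_\ell e_\ell$.

Identifying two vertices of a test graph either contracts a path of its forest or glues two of its trees at a node. So it does not increase $\mathfrak f$. By \eqref{MS} and \eqref{EK}, $\esp K_\pi=O(1)$.

The complex conjugate of $K_\pi$ is a variable of the same kind for the adjoint monomial. Thus, if the skeleton of a single monomial has a cycle, $|K_\pi|^{2r}$ is a finite sum of variables $K_{\pi'}$ for unions of monomials. By (E), no component of $\cS_{\pi'}$ is a tree.
\end{proof}

\section{Second-order structure: proof of Theorem \ref{ThLoop}}

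By multilinearity it is enough to consider $L$ on monomials. The skeleton of a non-contractible pattern is not a tree, so (i) follows from Lemma \ref{LemCycle}.

\subsection{Proof of (ii)}

Under (H2), only gluings with $b=1$ contribute to \eqref{Cum} for $L(p_1),\dots,L(p_r)$, up to $O(N^{-1})$. Each component of $\cS_\pi$ contains a cycle, so $b=1$ forces $\cS_\pi$ to be connected and unicyclic. By (E), it also forces $\rho$ to merge ports only within components of $G_\pi$. Summing over these $\rho$ gives
\begin{equation}\label{CumL}
\kappa_r\big(L(p_1),\dots,L(p_r)\big)=\sum_{\pi\in\mathcal U}\ \prod_{C}\tr^0C+O(N^{-1}).
\end{equation}
Here $C$ ranges over the components of $G_\pi$, and $\mathcal U$ is the set of patterns with connected unicyclic skeleton in which none of the $r$ walks is contractible.

Now expand $W(p_1)\cdots W(p_r)$ on a necklace, and sort the terms by their pattern $\pi$. All the walks cross every edge of the cycle, so $\cS_\pi$ is connected. It maps to the graph of blocks injectively on edges, and none of the walks is contractible in it. By (E), $\pi\in\mathcal U$ and the map is an embedding. So the terms with pattern $\pi$ correspond to pairs made of
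\begin{itemize}
\item a map $\phi$ that is injective on the ports of each type in each component $C$;
\item an embedding of $\cS_\pi$ in the necklace that sends each port $x$ to a half-edge of the same type and of index $\phi(x)$.
\end{itemize}

Fix $\phi$, and let $m$ be the length of the cycle of $\cS_\pi$. There are $2m$ ways to map this cycle onto $B_1,\dots,B_m$. Each determines the first step of the necklace, which has mass $1/(2mN^m)$. Every other arc finds the prescribed index at its far end with probability $1/N$, independently. So the $\nu_N$-integral of the number of embeddings is $N^{-e}$, where $e$ is the number of edges of $\cS_\pi$. This is also its number of vertices. Summing over $\phi$ gives $\prod_C\tr^0C$, and \eqref{Poisson} follows.

Finally $W(p)$ is uniformly bounded. To see this, multiply by $e^{ix}$ the entry of $P_\ell$ corresponding to one edge of the cycle, and call $p_x$ the resulting operator. Then $W(p)=\frac1{2\pi}\int_0^{2\pi}\Tr(p_0-p_x)\,dx$, and $p_0-p_x$ has bounded rank and norm.

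For self-adjoint $p$, the variables $L(p)$ and $W(p)$ are real, and the Poisson sum has cumulants $\int W(p)^rd\nu_N$. These are bounded for $r=1,2$ by (i), hence are at most $C^r$ for all $r$. So every limit point is determined by its moments and is infinitely divisible with bounded jumps. The method of moments and the Cram\'er--Wold device conclude the proof. \qed

\subsection{Proof of (iii)}

We first put $T(q)$ in a normal form. Let $\mathfrak t$ be a finite tree whose edges are arcs. To each vertex $v$ attach a function $a_v$ of the indices of the ports at $v$. We require two properties.
\begin{itemize}
\item $a_v$ is a linear combination, with bounded coefficients, of functions defined by connected test graphs containing these ports, the other vertices being summed over.
\item $a_v$ vanishes when two ports of the same type have the same index.
\end{itemize}
The associated \emph{tree sum} is $\sum\prod_va_v\prod_{\mathrm{arcs}}P_\ell(\cdot,\cdot)$, summed over all indices. It is \emph{reduced} if $\mathfrak t$ has at least one edge and $\sum_ia_v(i)=0$ for each leaf $v$. We write $\|a_v\|^2=\frac1N\sum|a_v|^2$, which is $O(1)$ by (H2).

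Formula \eqref{Cum} extends to tree sums by multilinearity. A gluing that merges two ports of the same $a_v$ contributes zero. So we only consider gluings for which $\mathfrak t\to\cS$ is locally injective.

\begin{lemma}\label{LemNormal}
Suppose $\Var T(q)=o(N)$. Every subsequence has a further subsequence along which $T(q)$ is a constant plus a finite sum of reduced tree sums, each having a factor with $\|a_v\|\to0$.
\end{lemma}

\begin{proof}
A term of $T$ for a monomial defines a closed walk in the Cayley tree of the free group. Sort the terms by the pattern $\pi$ recording which steps cross the same edge of this tree. By (E), $\cS_\pi$ is an embedded tree. The terms with a given $\pi$ correspond exactly to the maps $\phi$ on $G_\pi$, compatible with $\sigma$, that are injective on the ports of each type in each component. Indeed, this condition says that $\cS_\pi$ maps to the Cayley tree in a locally injective way, hence injectively. The condition is a product of factors $1-\delta_{ij}$, which expand using edges labeled by the identity. So $T(q)$ is a finite sum of tree sums.

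At a leaf $v$, write $a_v$ as a centered function plus a bounded constant. For the constant, summing over the index of the leaf removes its arc, because the rows and columns of $P_\ell$ sum to 1. This leaves a tree sum on a smaller tree. By induction, $T(q)$ is a constant plus a sum of reduced tree sums.

Group these by the isomorphism class of $\mathfrak t$. Let $\Theta_{\mathfrak t}$ be the sum of the corresponding tensors $\bigotimes_va_v$, averaged over the automorphisms of $\mathfrak t$. We claim that
\begin{equation}\label{VarT}
\Var T(q)=N\sum_{\mathfrak t}|\mathrm{Aut}\,\mathfrak t|\,\|\Theta_{\mathfrak t}\|^2+O(1).
\end{equation}
In \eqref{Cum} for $T(q)$ and its conjugate, we only need the gluings with $b=0$. Both trees are then embedded in $\cS$. A leaf of one tree that is not in the other gives a factor $\tr C=0$. A tree is the convex hull of its leaves, so in the remaining terms the two trees coincide. Then $\pi$ is an isomorphism between them and $\rho$ is trivial. This proves \eqref{VarT}.

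Hence $\|\Theta_{\mathfrak t}\|\to0$. Pass to a subsequence along which, for each $v$, the Gram matrix of the finitely many functions used at $v$ converges. The fixed tensor of coefficients of $\Theta_{\mathfrak t}$ in these functions lies in the kernel of the tensor product of the limiting Gram matrices. This kernel is spanned by the elementary tensors with one factor in the kernel of its Gram matrix. This is the required decomposition.
\end{proof}

It remains to show that a joint cumulant of at least one $L(p_a)$ and at least one tree sum as in Lemma \ref{LemNormal} tends to zero. All gluings have $b\ge1$, so fix one with $b=1$. We prove that $\prod_C\tr C\to0$.

Call two of the diagrams adjacent if they share a port after gluing. The monomials $p_a$ are pairwise adjacent, since they all cover the cycle. By considering a spanning tree of the adjacency graph with the monomials contracted to a root, or of another component, we find a tree sum $R$ whose removal does not disconnect its component. Let $\mathfrak t$ be its tree.

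If $R$ is alone in its component, then $\mathfrak t$ is embedded in a tree component of $\cS$, and a leaf gives a factor zero. Otherwise, the other diagrams of the component have a connected skeleton $\cS'$ with as many independent cycles as the component. By (E), $\cS'$ is embedded, and the component consists of $\cS'$ with pendant trees attached.

Suppose that an arc outside $\cS'$ is covered only once by $\mathfrak t$. Then the part of $\mathfrak t$ beyond this arc is embedded in a pendant tree and meets nothing else. It contains a leaf, so the term vanishes. We may therefore assume that every arc outside $\cS'$ in this component is covered at least twice.

Let $a_v$ be a factor of $R$ with $\|a_v\|\to0$, and let $C$ be the vertex of $\cS$ containing it. We claim that $C$ remains connected when $a_v$ is removed and its ports are kept. If $C\in\cS'$, let $C'$ be the connected subgraph of $C$ that comes from the other diagrams. If not, let $C'$ be the port of the arc leading from $C$ toward $\cS'$.

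A port $x$ of $v$ that is not in $C'$ belongs to an arc leading away from $\cS'$. This arc is covered twice, so $x$ is also a port of some vertex $v'\ne v$ of $\mathfrak t$. The path from $v'$ to $v$ maps to a non-backtracking closed walk in $\cS$. Such a walk cannot start by entering a pendant tree in the direction away from $\cS'$. So $v'$ has a port in $C'$, and $a_{v'}$ joins $x$ to $C'$. This proves the claim.

Thus $\tr C=\frac1N\sum a_vh$, where the sum is over the indices of the ports of $v$, and $h$ is a combination of functions defined by connected test graphs. By (H2), $\|h\|=O(1)$. Hence $|\tr C|\le\|a_v\|\,\|h\|\to0$, while all other factors are bounded. \qed

\section{The 2$^{nd}$ order Stieltjes transform: proof of Theorem \ref{ThSt}}

\subsection{Reduction to a sparse model}

For $n\ge1$, replace each $Y$ by the direct sum $Y^{\oplus n}$, and take uniform permutations of size $M=Nn$. Write $\Cov_n$ for covariances in this model.

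\begin{lemma}\label{LemTransfer}
Under (H1), for polynomials $p,q$ and uniformly in $n$,
\[
\frac1M\Cov_n(\Tr p,\Tr q)=\frac1N\Cov_1(\Tr p,\Tr q)+O(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
Keep in each trace only the $K_\pi$ whose skeleton is a tree. By Lemma \ref{LemCycle} and \eqref{VarBV}, this changes the covariance by $O(\sqrt M)$. For the remaining terms, all the graphs $C$ in \eqref{Cum} are quotients of bridgeless graphs, hence bridgeless. So $\tr C$ is bounded by \eqref{MS}. It does not depend on $n$, because $C$ is connected. Each coefficient $\vartheta_{\pi,\rho}(M)M^{1-b}$ is a fixed multiple of $M$ plus $O(1)$. Therefore $M^{-1}\Cov_n=\gamma_N+O(M^{-1/2})$, with $\gamma_N$ independent of $n$.
\end{proof}

By \eqref{VarBV} and polynomial approximation, the lemma extends to traces of resolvents of $H$, with an error $o(1)$ as $N\to\infty$ that is uniform in $n$. So it is enough to prove, for fixed $N$, that
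\begin{equation}\label{Sparse}
\lim_{n\to\infty}\frac1M\Cov_n\big(\Tr(z-H)^{-1},\Tr(w-H)^{-1}\big)=\partial_z\partial_w\Psi_N(z,w).
\end{equation}

\subsection{The fixed point}

Let $A^{(i)}$ be the minor of $A$ without index $i$, and let $v_i$ be its $i$-th column without the diagonal entry. Schur's formula gives
\[
\Sigma_A(\omega)_{ii}=A_{ii}+v_i^*\big(\omega^{(i)}-A^{(i)}\big)^{-1}v_i.
\]
Suppose $\im z=\eta>0$, the other case being symmetric, and let $\Omega=\{\im b<\eta/2\}$. The map $b\mapsto\Sigma_A(z-\diag b)_{ii}$ is holomorphic from $\Omega^N$ to a compact subset of $\mathbb H_z\subset\Omega$. Identify $\Omega$ with the unit disc, so that the image lies in a disc of radius $\varrho<1$. By the Schwarz--Pick lemma, the map is $\varrho$-Lipschitz from the maximum of the hyperbolic distances to the hyperbolic distance.

Use this maximum distance on pairs as well. The map $\mu\mapsto t\mu+(1-t)\mu^\otimes$ does not increase the associated $\infty$-Wasserstein distance. So $\mathcal F_{A,t}$ and $\mathcal F_{B,t}$ are strict contractions, with values in the laws on a fixed compact set. Hence \eqref{Fix} has at most one solution.

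We construct it as follows. An \emph{$A$-branch} is a block carrying the matrix $A$, with a uniform root $I$, in which every other point is identified with the root of an independent $B$-branch. A $B$-branch is defined symmetrically. The sum of the matrices of all blocks is a bounded self-adjoint operator. Let $H'$ be its compression to the complement of the root. The \emph{field} of the $A$-branch is the analytic function
\[
a(z)=A_{II}+\langle v_I,(z-H')^{-1}v_I\rangle.
\]
By Schur's formula, $a(z)=\Sigma_A(z-\diag_jb_j(z))_{II}$, where the $b_j$ are the fields of the attached branches. The value of $b_I$ plays no role.

A \emph{$t$-coupled pair} of branches is defined recursively. The two roots have the same index. At each other point, independently, the attached branches form a $t$-coupled pair with probability $t$ and are independent otherwise. Let $a,a'$ and $b,b'$ be the fields of $t$-coupled pairs of $A$- and $B$-branches. Then the laws of $(a(z),a'(w))$ and $(b(z),b'(w))$ solve \eqref{Fix}.

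Take these two pairs independent, and set $\lambda_z(a,b)=\log(z-a(z)-b(z))$. Let $\lambda_z^\circ$ be obtained by centering $\lambda_z$ in each of its two arguments. Then
\begin{equation}\label{Psi}
\Psi_N(z,w)=\int_0^1\esp_t\big[\lambda_z^\circ(a,b)\,\lambda_w^\circ(a',b')\big]\,dt,
\end{equation}
which is analytic in $(z,w)$.

\subsection{Proof of \eqref{Sparse}}

In law, $H(x,y)=A^{\oplus n}(x,y)+B^{\oplus n}(\sigma x,\sigma y)$ for $x,y\in[M]$ and $\sigma$ uniform. See $x$ as an edge joining the $A$-block of $x$ to the $B$-block of $\sigma x$. This gives a random bipartite $N$-regular multigraph. Put $F_z(\sigma)=\Tr(z-H)^{-1}$.

Let $x_1,\dots,x_M$ be an independent uniform ordering of $[M]$. Let $\mathcal G_m$ be generated by the ordering and by $\sigma x_1,\dots,\sigma x_m$. Write $x=x_m$, and let $y$ be uniform in $\{x_m,\dots,x_M\}$. Given $\mathcal G_m$, the permutation $\sigma\circ(x\,y)$ has the law of $\sigma$ given $\mathcal G_{m-1}$. So the $m$-th martingale increment of $F_z$ is $\esp[F_z(\sigma)-F_z(\sigma\circ(x\,y))\mid\mathcal G_m]$. Therefore
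\begin{multline}\label{Mart}
\Cov_n(F_z,F_w)=\sum_{m=1}^M\esp\Big[\big(F_z(\sigma)-F_z(\sigma\circ(x\,y))\big)\\
\times\big(F_w(\sigma')-F_w(\sigma'\circ(x\,y'))\big)\Big],
\end{multline}
where $(\sigma',y')$ is a conditionally independent copy of $(\sigma,y)$ given $\mathcal G_m$. The summands are uniformly bounded by \eqref{VarBV}.

Let $m/M\to t\in(0,1)$. Explore, one half-edge at a time, the balls of a fixed radius around $x,y$ for $\sigma$ and around $x,y'$ for $\sigma'$. Given the boundedly many previous steps, a new half-edge belongs to one of the $m$ revealed edges with probability $t+o(1)$. In this case it has the same partner for $\sigma$ and $\sigma'$. Otherwise its two partners are asymptotically independent. With probability $1-o(1)$, each new partner lies in a new block, and its index there is asymptotically uniform.

So the two sides of $x$, for $\sigma$ and $\sigma'$, converge to independent $t$-coupled pairs of $A$- and $B$-branches. The sides of $y$ and $y'$ converge to four further independent branches.

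The matrices $H$ for $\sigma$ and for $\sigma\circ(x\,y)$ agree outside the rows and columns $x,y$. Hence the ratio of their characteristic polynomials is a ratio of determinants of $2\times2$ Schur complements. The resolvent of the common minor is approximated in norm by polynomials, uniformly in $n$ and locally uniformly in $z$. So its quadratic forms between different branches tend to zero, and those within a branch give the field of that branch. The transposition exchanges the $B$-branches of $x$ and $y$. Writing $\hat a,\hat b$ for the fields at $y$, we get
\[
F_z(\sigma)-F_z(\sigma\circ(x\,y))\longrightarrow\partial_z\big[\lambda_z(a,b)+\lambda_z(\hat a,\hat b)-\lambda_z(a,\hat b)-\lambda_z(\hat a,b)\big]
\]
in law, jointly with the primed analogue. The average of this limit over $\hat a,\hat b$ is $\partial_z\lambda_z^\circ(a,b)$. Dominated convergence in \eqref{Mart}, together with \eqref{Psi}, gives \eqref{Sparse}. \qed

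\section{Traces of alternating products: proof of Theorem \ref{ThFree}}

Consider finitely many cyclically alternating centered products. Let $\delta^2$ be the maximum of $\frac1N\sum_i|y_{ii}|^2$ over their centered factors $y$. In their diagrams, an edge labeled $y$ joins two sources with the same label $\ell$. An edge labeled by the identity joins two targets with different labels.

This has two consequences for any gluing. First, each component $C$ involves a single family or only identities, so (H2) applies to it. Second, every loop is labeled by a centered $y$. By Cauchy--Schwarz at the vertex of the loop and (H2),
\begin{equation}\label{OneLoop}
\tr C=O(\delta)\quad\text{if $C$ has a loop.}
\end{equation}
Moreover,
\begin{equation}\label{TwoLoops}
\tr C=O(\delta^2)\quad\text{if $C$ is bridgeless and has two loops.}
\end{equation}
To see this, replace each of the two loops by a pendant edge labeled $d\,\mathbf 1^*/N$, where $d$ is the vector of diagonal entries of its label. The trace is unchanged, the new labels have norm at most $\delta$, and the new graph has $\mathfrak f=2$. Then apply \eqref{MS}.

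\begin{lemma}\label{LemFlat}
If $N\delta^4\to0$, then all moments of $|T(a)|$ tend to zero.
\end{lemma}

\begin{proof}
Use \eqref{Mom} for copies of $T(a)$ and of its conjugate. Up to a bounded factor, each term is a product over the components of $\cS$. We show that each factor tends to zero.

A contractible walk backtracks at least once, which creates a loop. So a component that is not a tree contributes $O(\delta)$ by \eqref{OneLoop}.

A tree component contributes $N\prod\tr C$. The skeleton of each of its monomials is an embedded tree, and all its graphs $C$ are bridgeless by Lemma \ref{LemCycle}. Each of these skeletons has at least two leaves, and a leaf is a single port carrying loops. If the component contains one monomial, a leaf gives $0$ when it has one loop and $O(\delta^2)$ otherwise. If it contains at least two monomials, take two of them, and for each mark one loop in each of two leaves. No $C$ receives more than two of the four marks. By \eqref{OneLoop} and \eqref{TwoLoops}, the contribution is $O(N\delta^4)$ in both cases.
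\end{proof}

\subsection{Sufficiency}

The first condition of \eqref{Flat} says that $N\delta^4\to0$. By Lemma \ref{LemFlat} and Theorem \ref{ThLoop} (i), we may replace each trace by its loop part and use \eqref{CumL}.

Patterns for which $G_\pi$ has a loop contribute $O(\delta)$. For the others, $\cS_\pi$ has no leaf, so it is a cycle, and the walks go around it without backtracking. Each $C$ then has two ports joined by $h\ge r$ edges, where $h$ is the total number of turns. A component labeled by identities has $\tr^0C=1$. For any other component, $\tr^0C$ is $\frac1N\sum_{i\ne j}$ of a product of $h$ entries at positions $(i,j)$ or $(j,i)$.

If $h\ge3$, this tends to zero by H\"older's inequality with exponents $2,4,4$ and the second condition of \eqref{Flat}. So the cumulants of order $r\ge3$ tend to zero.

If $r=h=2$, both walks turn once. The two products then have the same length, and $\pi$ identifies their cycles by a rotation or a reflection compatible with the labels. The components give $\tr(yy')+O(\delta^2)$ if the orientations are opposite, and $\tr(yy'^{\mathsf T})+O(\delta^2)$ if they agree. For centered factors with different labels, $\Phi(a_tb_j)$ and $\Phi(a_tb_j^{\mathsf T})$ are $O(N^{-1})$. Indeed, the matrices $\esp a_t$ and $\esp b_j$ have zero diagonal and off-diagonal entries $\gamma/N$ and $\gamma'/N$, where $\gamma,\gamma'$ are bounded, so $|\tr(\esp a_t\,\esp b_j)|\le|\gamma\gamma'|/N$. This proves \eqref{Spoke}.

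\subsection{Necessity}

It is enough to prove \eqref{Flat} for $y$ Hermitian and centered. Let $a=a_1a_2$ with $a_\ell=P_\ell yP_\ell^*$. Then $T(a)=\sum_i(a_1)_{ii}(a_2)_{ii}$ is a centered Hoeffding statistic, with variance $\frac{N^2}{N-1}\delta^4$. By \eqref{Spoke} and Theorem \ref{ThLoop} (i), this variance is bounded. So $\delta\to0$.

We may thus discard the patterns with a loop in \eqref{CumL}. In the others, each copy of $a$ turns once around the cycle, in one of two directions. Hence
\begin{equation}\label{Kr}
\kappa_r\big(L(a)\big)=\frac12\sum_{h=0}^r\binom rh\Big(\frac1N\sum_{i\ne j}y_{ij}^h\,y_{ji}^{r-h}\Big)^2+o(1),
\end{equation}
and the inner sums are real. For $r=2$ this is $(\tr y^2)^2+(\tr yy^{\mathsf T})^2+o(1)$, which is the value of $\Var\Tr a$ prescribed by \eqref{Spoke}.

Next, $\esp[T(a)L(a)]=O(\delta)$ by \eqref{Mom}. Indeed, the component of the contractible monomial contributes $O(\delta)$ if it is not a tree. If it is a tree, it contains only this monomial and has a leaf with a single loop, so it contributes zero. Any other component contains a cycle and contributes $O(1)$.

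It follows that $\Var T(a)\to0$, which is the first condition of \eqref{Flat}. By Lemma \ref{LemFlat}, $\kappa_4(L(a))=\kappa_4(\Tr a)+o(1)$ tends to zero. By \eqref{Kr}, it is at least $3\big(\frac1N\sum_{i\ne j}|y_{ij}|^4\big)^2+o(1)$. This gives the second condition. \qed

\begin{thebibliography}{99}
\small
\bibitem{ACDGM} B. Au, G. C\'ebron, A. Dahlqvist, F. Gabriel, C. Male, Large permutation invariant random matrices are asymptotically free over the diagonal, arXiv:1805.07045.
\bibitem{BC} A. Barbour, L. Chen, The permutation distribution of matrix correlation statistics, in \emph{Stein's Method and Applications}, 2005.
\bibitem{BCDF} S. Belinschi, M. Capitaine, S. Dallaporta, M. F\'evrier, Fluctuations of the Stieltjes transform of the empirical spectral distribution of selfadjoint polynomials in Wigner and deterministic diagonal matrices, arXiv:2107.10031.
\bibitem{BGM} F. Benaych-Georges, A. Guionnet, C. Male, Central limit theorems for linear statistics of heavy tailed random matrices, \emph{Comm. Math. Phys.} 329 (2014).
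\bibitem{Bol} E. Bolthausen, An estimate of the remainder in a combinatorial central limit theorem, \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984).
\bibitem{Cha} S. Chatterjee, Fluctuations of eigenvalues and second order Poincar\'e inequalities, \emph{Probab. Theory Related Fields} 143 (2009).
\bibitem{CGS} L. Chen, L. Goldstein, Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.
\bibitem{DS} P. Diaconis, M. Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).
\bibitem{DJPP} I. Dumitriu, T. Johnson, S. Pal, E. Paquette, Functional limit theorems for random regular graphs, \emph{Probab. Theory Related Fields} 156 (2013).
\bibitem{Fer} V. F\'eray, Asymptotic behavior of some statistics in Ewens random permutations, \emph{Electron. J. Probab.} 18 (2013).
\bibitem{Hoe} W. Hoeffding, A combinatorial central limit theorem, \emph{Ann. Math. Statist.} 22 (1951).
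\bibitem{Imb} A. Imbert, Convergence rate of the diagonal-valued Cauchy-transform for permutation invariant random matrices, arXiv:2603.02068.
\bibitem{LP} N. Linial, D. Puder, Word maps and spectra of random graph lifts, \emph{Random Structures Algorithms} 37 (2010).
\bibitem{Mal20} C. Male, Traffic distributions and independence: permutation invariant random matrices and the three notions of independence, \emph{Mem. Amer. Math. Soc.} 267 (2020).
\bibitem{Mal21} C. Male, Freeness over the diagonal and global fluctuations of complex Wigner matrices, arXiv preprint, 2021.
\bibitem{MMPS} C. Male, J. Mingo, S. P\'ech\'e, R. Speicher, Joint global fluctuations of complex Wigner and deterministic matrices, arXiv:2010.02963.
\bibitem{MP} J. Mingo, M. Popa, Real second order freeness and Haar orthogonal matrices, \emph{J. Math. Phys.} 54 (2013).
\bibitem{MSS} J. Mingo, P. \'Sniady, R. Speicher, Second order freeness and fluctuations of random matrices II, \emph{Adv. Math.} 209 (2007).
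\bibitem{MS06} J. Mingo, R. Speicher, Second order freeness and fluctuations of random matrices I, \emph{J. Funct. Anal.} 235 (2006).
\bibitem{MS12} J. Mingo, R. Speicher, Sharp bounds for sums associated to graphs of matrices, \emph{J. Funct. Anal.} 262 (2012).
\bibitem{Nic} A. Nica, On the number of cycles of given length of a free word in several random permutations, \emph{Random Structures Algorithms} 5 (1994).
\bibitem{NPR} I. Nourdin, G. Peccati, G. Reinert, Second order Poincar\'e inequalities and CLTs on Wiener space, \emph{J. Funct. Anal.} 257 (2009).
\bibitem{Red} C. E. I. Redelmeier, Real second-order freeness and the asymptotic real second-order freeness of several real matrix models, \emph{Int. Math. Res. Not.} (2014).
\bibitem{ST} M. Shcherbina, B. Tirozzi, Central limit theorem for fluctuations of linear eigenvalue statistics of large random graphs, \emph{J. Math. Phys.} 51 (2010).
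\bibitem{VB} J. V\'azquez-Becerra, Fluctuation moments induced by conjugation with asymptotically liberating random matrix ensembles, arXiv:2006.08902.
\bibitem{Voi} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991).
\end{thebibliography}

\end{document}
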